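\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathbb W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
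\newcommand{\fp}{\mathfrak p}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\Phiet}{\Phi^{\text{\rm\'et}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title{A weight two proof of the $p$-adic Gross--Kohnen--Zagier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the theorem of Longo and Nicole on Big Heegner points and $p$-adic families of Jacobi forms from the original Gross--Kohnen--Zagier theorem, by an elementary twisting argument. The proof uses no Heegner cycles, needs no hypothesis on heights or analytic ranks, and corrects a normalising factor.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Gross, Kohnen and Zagier \cite{GKZ} describes how Heegner points depend on their discriminant. Let $g$ be a newform of weight two on $\Gamma_0(M)$ with root number $-1$. The $g$-components of the Heegner divisors lie on one line in the Jacobian of $X_0(M)$, and their coordinates on this line are the Fourier coefficients of the Jacobi form attached to $g$. Longo and Nicole \cite{LN} found an analogue for Hida families. In it, Howard's Big Heegner points \cite{Ho} take the place of Heegner divisors, and square root $p$-adic $L$-functions take the place of Fourier coefficients.

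The proof in \cite{LN} takes place in high weight and has two deep inputs. The first is Castella's comparison of Big Heegner points with Heegner cycles on Kuga--Sato varieties \cite{Cas2}, which comes from an explicit reciprocity law; see \cite{Ota}, \cite{JLZ} for later approaches. The second is Xue's GKZ theorem for these cycles \cite{Xue}, which assumes that their height pairing is positive definite. A recent preprint of Du \cite{Du} proves the modularity of Heegner cycles without this assumption, again through the geometry of Kuga--Sato varieties.

In this paper we show that neither input is needed. A weight two member of the family with wildly ramified character $\psi^2$ of conductor $p^s$ becomes, after twisting by $\psi^{-1}$, a newform $g$ on $\Gamma_0(Np^{2s})$. Since $p$ splits in the quadratic fields under consideration, the classical theory applies to $g$. We check from the definitions that the Big Heegner points specialise to the Heegner points of $g$, and the $p$-adic $L$-functions to the coefficients of its Jacobi form. In both cases the only extra factor depending on the discriminant $D$ is $\psi(\sqrt D)$. The theorem then follows from the weight two GKZ theorem by Zariski density.

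To give a precise statement, fix an odd integer $N\geq1$, a prime $p\geq5$ not dividing $N$, and an ordinary $p$-stabilised newform of weight $2k_0$ on $\Gamma_0(Np)$ whose residual representation is absolutely irreducible. Let $\cR$ be the branch of the Hida family through this form, $\T^\dagger$ its self-dual Big Galois representation, and $-w$ its generic root number. The fraction field $\cK$ of $\cR$ embeds in the field $\cM_{2k_0}$ of germs of meromorphic functions at the point $2k_0$ of weight space.

Call a pair $(D,r)$ with $D=r^2-4Nn<0$ \emph{admissible} if $(D,Np)=1$ and $p$ splits in $K_D=\Q(\sqrt D)$. These are the pairs treated in \cite[Prop.~4.9]{LN}; we allow $D$ to be even or non-fundamental. If $w=1$, each of them gives a Big Heegner point $\fZ_{D,r}\in\Sel(\Q,\T^\dagger)$. Fix also a fundamental discriminant $D_0=r_0^2-4Nn_0<0$ such that $p$ splits in $K_{D_0}$, and let $\cL_{n,r}\in\cM_{2k_0}$ be the coefficients of the $p$-adic theta lift attached to $(D_0,r_0)$. The definitions are recalled in \eqref{defL} and \eqref{defZ}.

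\begin{theorem}\label{main}
Suppose that $w=1$ and that $\cL_{n,r}\neq0$ for some admissible pair. Then there is a class $\Phiet\in\Sel(\Q,\T^\dagger)\otimes_\cR\cM_{2k_0}$ such that
\[
\fZ_{D,r}=\cL_{n,r}\cdot\Phiet
\]
for every admissible pair $(D,r)$, on a neighbourhood of $2k_0$ independent of the pair.
\end{theorem}

This is the main result of \cite{LN} (Theorems 1.3 and 5.1; we follow the numbering of the arXiv version), with the correction described in Remark \ref{norm}. We do not need the analytic rank one hypothesis, the positivity of the height pairing, or the congruence $2k_0\equiv2\bmod p-1$ imposed there. The non-vanishing of one $\cL_{n,r}$ is a condition on the auxiliary pair $(D_0,r_0)$. It is also used in the proof of \cite[Thm.~5.1]{LN}, and if it failed the formula would say that all the classes vanish; see Remark \ref{nonzero}.

\begin{remark}\label{norm}
In \cite{LN} the class $\fZ_{D,r}$ is multiplied by the invertible function $2u_D(2D)^{(\kappa-2)/4}$ of the weight $\kappa$, where $2u_D$ is the number of units of $K_D$. This factor enters in the passage to Heegner cycles. For classes defined exactly as in \cite{Ho}, our computation shows that it has to be omitted. Indeed, if $\nu_{D,r}\fZ_{D,r}=\cL_{n,r}\Phi'$ for some scalars $\nu_{D,r}$ and some class $\Phi'$, then by Theorem \ref{main} the scalar $\nu_{D,r}$ is the same for all pairs with non-zero class. So any normalisation for which the formula of \cite{LN} holds is ours, up to a constant absorbed by $\Phiet$. Remark \ref{hecke} gives a consistency check.
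\end{remark}

The idea of working in weight two is due to Longo and Nicole. In \cite[Rem.~5.4]{LN} they observe that a twisted GKZ theorem for forms on $\Gamma_1(M)$ would suffice, and leave such a theorem open. Our point is that for split $p$ it reduces to the untwisted one. Character sums over CM points of conductor $p^s$ are already related to twists of modular forms in \cite{Cas1} and \cite{CH}, where the aim is to evaluate $p$-adic modular forms. The corresponding operation on modular symbols is Birch's lemma \cite[\S I.8]{MTT}. The $p$-adic cycle integrals come from Stevens \cite{St} and Bertolini--Darmon \cite{BD}, and the density argument is Howard's.

Throughout, we fix an isomorphism $\bar\Q_p\simeq\C$.

\section{Theta lifts and twists}\label{sec:theta}

In this section we recall the weight two theta lift and prove the two lemmas on twisting that will be applied to both sides of Theorem \ref{main}.

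Let $M\geq1$. A \emph{level $M$ index pair} is a pair of integers $(D,\rho)$ with $D<0$ and $\rho^2\equiv D\bmod 4M$. For $\Delta\neq0$ and $\beta^2\equiv\Delta\bmod4M$, let $\cQ_{M,\Delta,\beta}$ be the set of integral forms $Q=[a,b,c]=ax^2+bxy+cy^2$ of discriminant $\Delta$ with $M\mid a$ and $b\equiv\beta\bmod 2M$, positive definite if $\Delta<0$. Put $\cF_{M,\Delta,\beta}=\cQ_{M,\Delta,\beta}/\Gamma_0(M)$. We always choose representatives with $a\neq0$, and write $\Gamma_Q$ for the stabiliser of $Q$ in $\Gamma_0(M)/\{\pm1\}$.

Let $\tau_Q=(-b+\sqrt\Delta)/2a$ and $\tau'_Q=(-b-\sqrt\Delta)/2a$. If $\Delta<0$, then $\tau_Q$ lies in the upper half plane $\cH$ and $\Gamma_Q$ is finite. If $\Delta>0$, we attach to $Q$ a path $C_Q$ between cusps. When $\Delta$ is a square, $C_Q=\{\tau'_Q\to\tau_Q\}$. Otherwise $C_Q=\{z_0\to\gamma_Qz_0\}$, where $z_0$ is any cusp and $\gamma_Q$ is the generator of $\Gamma_Q$ with attracting fixed point $\tau_Q$. No integral below depends on $z_0$, because the integrands are $\gamma_Q$-invariant.

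Let $(D_0,\rho_0)$ and $(D,\rho)$ be index pairs with $D_0$ fundamental. The genus character of $Q=[Ma,b,c]\in\cQ_{M,D_0D,\rho_0\rho}$ is defined as follows \cite[\S I.2]{GKZ}. If $(a,b,c,D_0)>1$, then $\chi_{D_0}(Q)=0$. Otherwise $\chi_{D_0}(Q)=\left(\frac{D_0}{t}\right)$, where $t$ is any integer prime to $D_0$ represented by $[M_1a,b,M_2c]$, for any factorisation $M=M_1M_2$ into positive integers.

\begin{definition}
Let $F\in S_2(\Gamma_0(M),\varepsilon)$ be a newform. Let $\lambda$ be either a function of a point $z\in\cH^*=\cH\cup\mathbb P^1(\Q)$ or a modular symbol, that is, an additive function of a path $z$ between cusps, with values in a complex vector space. We say that $\lambda$ \emph{belongs to $F$} if
\[
\lambda(\gamma z)=\varepsilon(d)\lambda(z),\qquad
\sum_{i=0}^{\ell-1}\lambda\Big(\frac{z+i}{\ell}\Big)+\varepsilon(\ell)\lambda(\ell z)=a_\ell(F)\lambda(z)
\]
for all $\gamma=\smallmat abcd\in\Gamma_0(M)$ and all primes $\ell\nmid M$.
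\end{definition}

Let $g\in S_2(\Gamma_0(M))$ be a newform. If its root number is $-1$, there is a Jacobi cusp form of weight $2$ and index $M$ with the same Hecke eigenvalues, unique up to a scalar \cite{SZ}. We choose it with real coefficients, and write $c_g(D,\rho)$ for the coefficient of $q^{(\rho^2-D)/4M}\zeta^\rho$. If the root number is $+1$, we put $c_g(D,\rho)=0$.

\begin{theorem}[Gross--Kohnen--Zagier]\label{lift}
Let $I$ be a $\C$-valued modular symbol belonging to $g$, and let $(D_0,\rho_0)$ be an index pair with $D_0$ fundamental. There is a constant $\Omega$ such that, for all index pairs $(D,\rho)$,
\[
\sum_{Q\in\cF_{M,D_0D,\rho_0\rho}}\chi_{D_0}(Q)\,I(C_Q)=\Omega\cdot c_g(D,\rho).
\]
\end{theorem}

For $I(C)=\int_Cg(z)\,dz$ this is the theorem of \cite[\S II.4]{GKZ}; for the vanishing of the sum when the root number is $+1$, see \cite[\S II.1]{GKZ}. By the Eichler--Shimura isomorphism and multiplicity one, any $I$ is a linear combination of this symbol and its complex conjugate.

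Now let $\psi$ be a Dirichlet character such that $\psi$ and $\psi^2$ both have conductor $p^s>1$, and let $f\in S_2(\Gamma_0(Np^s),\psi^2)$ be a newform. From here on we put
\[
M=Np^{2s},\qquad g=f\otimes\psi^{-1}.
\]
Then $g$ is a newform on $\Gamma_0(M)$ with trivial character. Indeed, the local component of $f$ at $p$ is the principal series attached to two characters, one unramified and the other agreeing with $\psi^2$ on inertia. After the twist, both have conductor $p^s$. The first lemma is the standard calculation behind twisting; compare \cite[Prop.~3.64]{Sh}.

\begin{lemma}\label{twist}
If $\lambda$ belongs to $f$, then
$\lambda^\psi(z)=\sum_{j\bmod p^s}\psi(j)\,\lambda(z+j/p^s)$
belongs to $g$.
\end{lemma}

\begin{proof}
Put $u=j/p^s$ and $t_j=\smallmat 1u01$. For $\gamma=\smallmat abcd\in\Gamma_0(M)$ we have
\begin{equation}\label{matrix}
t_j\,\gamma\,t_{jd^2}^{-1}=
\begin{pmatrix}a+uc&b-ubcd-u^2cd^2\\ c&d-ucd^2\end{pmatrix}\in\Gamma_0(M),
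\end{equation}
and the lower right entry is congruent to $d$ modulo $p^s$. Hence
$\lambda^\psi(\gamma z)=\sum_j\psi(jd^2)\lambda(t_{jd^2}z)=\lambda^\psi(z)$.
For a prime $\ell\nmid M$ we have $t_j((z+i)/\ell)=(t_{\ell j}z+i)/\ell$ and $t_{\ell j}(\ell z)=\ell\,t_jz$. Reindexing the sums over $j$ gives
\[
\sum_i\lambda^\psi\Big(\frac{z+i}\ell\Big)+\lambda^\psi(\ell z)
=\psi(\ell)^{-1}\sum_j\psi(j)\Big(\sum_i\lambda\Big(\frac{t_jz+i}{\ell}\Big)+\psi^2(\ell)\lambda(\ell\,t_jz)\Big).
\]
The right side is $\psi(\ell)^{-1}a_\ell(f)\lambda^\psi(z)=a_\ell(g)\lambda^\psi(z)$.
\end{proof}

\begin{lemma}\label{forms}
Suppose that $p\nmid\Delta$ and $\beta^2\equiv\Delta\bmod 4M$. The map
\[
Q=[a,b,c]\longmapsto Q^\flat=[a/p^s,\,b,\,p^sc]
\]
induces a bijection $\cF_{M,\Delta,\beta}\to\cF_{N,\Delta,\beta}$, and $Q^\flat\equiv\beta xy\bmod p^s$. The map $z\mapsto p^sz$ carries $\tau_Q$, $\Gamma_Q$ and, if $\Delta>0$, the path $C_Q$ to the corresponding objects of level $N$ for $Q^\flat$. When the genus character is defined, $\chi_{D_0}(Q^\flat)=\chi_{D_0}(Q)$.
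\end{lemma}

\begin{proof}
Let $\cQ'$ be the set of forms in $\cQ_{N,\Delta,\beta}$ congruent to $\beta xy$ modulo $p^s$. For such a form $b^2\equiv\beta^2\bmod p^{2s}$, and so $b\equiv\beta\bmod p^{2s}$. Thus $Q\mapsto Q^\flat$ is a bijection $\cQ_{M,\Delta,\beta}\to\cQ'$. It multiplies roots by $p^s$. It turns the action of $\Gamma_0(M)$ into that of the conjugate group $\Gamma'$, which consists of the matrices in $\Gamma_0(N)$ that are diagonal modulo $p^s$.

Over $\Z/p^s\Z$, a form of discriminant $\beta^2$ is a product of two linear forms, whose determinant is $\beta$ when they are suitably ordered. It is therefore $\SL_2(\Z/p^s\Z)$-equivalent to $\beta xy$. Since $\Gamma_0(N)$ surjects onto $\SL_2(\Z/p^s\Z)$, every class in $\cF_{N,\Delta,\beta}$ meets $\cQ'$. The stabiliser of $\beta xy$ in $\SL_2(\Z/p^s\Z)$ is the diagonal subgroup, so an element of $\Gamma_0(N)$ taking one form of $\cQ'$ into $\cQ'$ lies in $\Gamma'$. This proves the bijection and identifies the stabilisers, hence also the paths.

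Finally, write $a=Ma'$, so that $Q^\flat=[Np^sa',b,p^sc]$. The conditions on common divisors in the two genus characters agree, because $p\nmid D_0$. Both characters can be computed from the form $[Np^sa',b,p^sc]$, using the factorisations $M=Np^s\cdot p^s$ and $N=N\cdot1$.
\end{proof}

\section{$p$-adic theta lifts}\label{sec:padic}

In this section we recall the functions $\cL_{n,r}$ and compute them in weight two.

Our conventions for Hida families are those of \cite[\S2.1]{Ho}. The domain $\cR$ is a finite extension of $\Lambda=\cO[\![1+p\Z_p]\!]$, where $\cO$ is the ring of integers of a finite extension of $\Q_p$. Write $\sum A_nq^n\in\cR[\![q]\!]$ for the family and $t\mapsto[t]$ for the diamond character $\Z_p^\times\to\cR^\times$. The critical character is
\[
\theta(t)=\omega(t)^{k_0-1}\big[(t/\omega(t))^{1/2}\big],
\]
where $\omega$ is the Teichm\"uller character and the square root is taken in $1+p\Z_p$. It satisfies $\theta(t)^2=[t]$. We extend it by zero to $\Z_p$.

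By a \emph{wild point} we mean an arithmetic point $\varphi:\cR\to\bar\Q_p$ of weight two whose wild character is non-trivial. Every non-trivial character of finite order of $1+p\Z_p$ extends to such a point. For a wild point, $\psi=\varphi\circ\theta$ and $\psi^2$ have the same conductor $p^s$, and $f=\sum\varphi(A_n)q^n$ is a newform in $S_2(\Gamma_0(Np^s),\psi^2)$. We put $\alpha=\varphi(A_p)\neq0$, and define $M$ and $g$ as in Section \ref{sec:theta}. Since $p$ splits in $K_{D_0}$ and $K_D$, we may choose $\rho_0$, and $\rho$ for each admissible pair $(D,r)$, with
\begin{equation}\label{rho}
\rho_0\equiv r_0,\quad\rho\equiv-r\pmod{2N},\qquad
\rho_0^2\equiv D_0,\quad\rho^2\equiv D\pmod{4M}.
\end{equation}

Let $\W$ be the $\Lambda$-module of ordinary $\Gamma_0(N)$-invariant modular symbols with values in the $\cO$-valued measures on the primitive vectors of $\Z_p^2$ \cite{GS}. Let $\cM$ be any field containing $\cK$. Given $\mu\in\W\otimes_\Lambda\cM$, a path $C$, and a continuous $\cR$-valued function $h$ on primitive vectors with $h(tx,ty)=[t]h(x,y)$, we obtain by linearity an integral $\int h\,d\mu\{C\}\in\cM$. Invariance means that
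\begin{equation}\label{inv}
\int h\,d\mu\{\gamma C\}=\int h(ax+by,cx+dy)\,d\mu\{C\}
\qquad\text{for }\gamma=\smallmat abcd\in\Gamma_0(N).
\end{equation}
We call $\mu$ an \emph{eigensymbol} if the Hecke operator at each prime $\ell\nmid N$, including $\ell=p$, acts on it by $A_\ell$. For $h$ supported on $\Z_p\times\Z_p^\times$, this gives
\begin{equation}\label{eigen}
A_\ell\int h\,d\mu\{C\}=\sum_{i=0}^{\ell-1}\int h(\ell x-iy,y)\,d\mu\Big\{\frac{C+i}{\ell}\Big\}+\int h(x,\ell y)\,d\mu\{\ell C\},
\end{equation}
where $h$ is extended by zero, so that the last term vanishes when $\ell=p$. For an eigensymbol $\mu$ and an admissible pair $(D,r)$, put
\begin{equation}\label{defL}
\cL_{n,r}=\sum_{Q\in\cF_{N,D_0D,-r_0r}}\chi_{D_0}(Q)\int\theta\big(Q(x,y)\big)\,d\mu\{C_Q\}\in\cM.
\end{equation}
By \eqref{inv}, each term depends only on the class of $Q$. The functions of \cite[\S3]{LN}, which are those of Theorem \ref{main}, are obtained by taking $\cM=\cM_{2k_0}$ and for $\mu$ the eigensymbol of Greenberg and Stevens \cite[Thm.~5.13]{GS}. Indeed, the domain of integration used there is the set where $Q(x,y)$ is a unit.

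Call $\mu$ \emph{integral} if it comes from an element $\sum\mu_i\otimes a_i$ of $\W\otimes_\Lambda\cR$. Then all the integrals lie in $\cR$, and
$\varphi(\int h\,d\mu\{C\})=\sum\varphi(a_i)\int\varphi\circ h\,d\mu_i\{C\}$
is a linear function of $\varphi\circ h$.

\begin{proposition}\label{specL}
Let $\mu$ be an integral eigensymbol and $\varphi$ a wild point. There is a constant $\Omega_\varphi$ such that, for all admissible pairs,
\[
\varphi(\cL_{n,r})=\Omega_\varphi\cdot\psi(\rho)\,c_g(D,\rho).
\]
\end{proposition}

\begin{proof}
By \eqref{inv} and \eqref{eigen}, the modular symbol $I(C)=\varphi(\int\theta(y)^2\,d\mu\{C\})$ belongs to $f$. Put $\beta=\rho_0\rho$. By Lemma \ref{forms}, we may compute \eqref{defL} with the forms $Q^\flat$ and the paths $p^sC_Q$, for $Q\in\cF_{M,D_0D,\beta}$. As $Q^\flat\equiv\beta xy\bmod p^s$, the function $\theta\circ Q^\flat$ is supported on $\Z_p^\times\times\Z_p^\times$. Applying \eqref{eigen} $s$ times with $\ell=p$, we get
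\[
A_p^s\int\theta\big(Q^\flat(x,y)\big)\,d\mu\{p^sC_Q\}
=\sum_{j=0}^{p^s-1}\int\theta\big(Q^\flat(p^sx-jy,y)\big)\,d\mu\{C_Q+j/p^s\}.
\]
Under $\varphi$ the $j$-th integrand becomes $\psi(-\beta j)\psi(y)^2$, so the right side becomes $\psi(-\beta)I^\psi(C_Q)$. Therefore
\[
\varphi(\cL_{n,r})=\alpha^{-s}\psi(-\rho_0\rho)\sum_{Q\in\cF_{M,D_0D,\rho_0\rho}}\chi_{D_0}(Q)\,I^\psi(C_Q).
\]
The symbol $I^\psi$ belongs to $g$ by Lemma \ref{twist}, and Theorem \ref{lift} finishes the proof.
\end{proof}

\section{Big Heegner points and classical Heegner points}

\subsection{Big Heegner points}

We recall the construction of \cite[\S2.2]{Ho}. Let $X_s$ be the modular curve of level $\Gamma_0(N)\cap\Gamma_1(p^s)$, on which $z\in\cH$ represents the triple
\[
[z]=\big(\C/(\Z z+\Z),\ \langle1/N\rangle,\ 1/p^s\big).
\]
Hecke operators act on divisors, and on the Jacobian $J_s$, by the Albanese action. Thus $\langle d\rangle$ multiplies the point of order $p^s$ by $d$, and $T_\ell[z]=\sum_i[(z+i)/\ell]+\langle\ell\rangle[\ell z]$. We view $\theta$ and $\psi$ as Galois characters through the cyclotomic character $\epsilon_{\rm cyc}$. The representation $\T^\dagger$ is the twist by $\theta^{-1}$ of the base change to $\cR$ of $\varprojlim\mathrm{Ta}_p^{\rm ord}(J_s)$.

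Let $(D,r)$ be admissible, and write $K=K_D$ and $D=D_Km^2$ with $D_K$ fundamental and $m\geq1$. Let $\cO_c\subset K$ be the order of conductor $c$ and $H_c$ its ring class field. Let $\mathfrak N$ be the ideal $(N,(r+\sqrt D)/2)$ of $\cO_K$, and write $\cO_K=\Z+\Z\varpi$ with $\varpi\in\cH$. For $c\mid m$, put $E=\C/\cO_{cp^s}$ and
\[
h_{c,s}=\big(E,\ E[\mathfrak N\cap\cO_{cp^s}],\ c\varpi\big)\in X_s\big(H_{cp^s}(\mu_{p^s})\big).
\]
Howard's class $\mathfrak X_c\in H^1(H_c,\T^\dagger)$ is the limit over $s$ of the twisted Kummer images of
\[
U_p^{-s}\sum_{\sigma\in\Gal(H_{cp^s}/H_c)}\theta(\sigma)^{-1}\,\mathbf e\,h_{c,s}^\sigma .
\]
Here $\mathbf e$ is the projector onto the ordinary part with the tame character of $\cR$. Each term is independent of the extension of $\sigma$ to $\bar\Q$. We set
\begin{equation}\label{defZ}
\fZ_{D,r}=\sum_{c\mid m}\theta(m/c)\,\mathrm{Cor}_{H_c/K}\,\mathfrak X_c .
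\end{equation}
For fundamental $D$ this is the class $\fZ^{\rm How}_{D,r}$ of \cite{LN}. For other $D$, see Remark \ref{hecke}.

The class $\fZ_{D,r}$ lies in the strict Greenberg Selmer group $\Sel(K,\T^\dagger)$, and complex conjugation acts on it by $w$ \cite[\S2.3 and Prop.~2.4.5]{Ho}. From now on we make the following assumption.

\begin{assumption}
The sign $w$ equals $1$.
\end{assumption}

As $p$ is odd, $\fZ_{D,r}$ then descends uniquely to $\Sel(\Q,\T^\dagger)$. The proof makes no other use of the assumption.

\subsection{The GKZ theorem for Heegner points}

For a level $M$ index pair $(D,\rho)$ with $(D,M)=1$, consider the Heegner divisor
\[
P_{D,\rho}=\sum_{Q\in\cF_{M,D,\rho}}|\Gamma_Q|^{-1}\,(\tau_Q)
\]
on $X_0(M)$. Let $y_{D,\rho}\in J_0(M)(\C)\otimes\C$ be the $g$-component of the class of $P_{D,\rho}-\deg(P_{D,\rho})(\infty)$.

\begin{theorem}[Gross--Kohnen--Zagier, Borcherds]\label{gkz}
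If $g$ has root number $-1$, there is an element $y_g\in J_0(M)(\C)\otimes\C$ such that $y_{D,\rho}=c_g(D,\rho)\,y_g$ for all such pairs $(D,\rho)$.
\end{theorem}

For odd $D$ this is \cite[Thm.~C]{GKZ}. The restriction on $D$ is removed by \cite{Bor}; see \cite[Thm.~7.7]{BO} for the resulting statement on $g$-components. These sources symmetrise under the Fricke involution, which acts trivially on the $g$-component.

\subsection{Specialisation in weight two}

Fix a wild point $\varphi$. Let $J_f$ be the $f$-component of $J_s(\C)\otimes\C$. Since $\psi^2\neq1$, the $\psi^2$-eigenspace of the diamond operators on $\Pic(X_s)\otimes\C$ consists of classes of degree zero. Projecting to this eigenspace and then to $J_f$, we get a Hecke-equivariant map
\[
\lambda:\Pic(X_s)\otimes\C\longrightarrow J_f.
\]
As a function on $\cH^*$, the map $\lambda$ belongs to $f$. By Lemma \ref{twist}, $\lambda^\psi$ belongs to $g$, and in particular it extends linearly to divisors on $X_0(M)$.

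Moreover, $\lambda^\psi$ kills principal divisors. To see this, let $\pi:X'\to X_0(M)$ be the covering of level $\Gamma_0(M)\cap\Gamma_1(p^s)$. By \eqref{matrix}, each $t_j$ defines a morphism $X'\to X_s$, and
$\deg(\pi)\,\lambda^\psi=\sum_j\psi(j)\,\lambda\circ t_{j*}\circ\pi^*$.
So $\lambda^\psi$ is defined on $J_0(M)(\C)\otimes\C$, where it factors through the $g$-component by the Hecke relations. Finally $\lambda^\psi(\infty)=\lambda(\infty)\sum_j\psi(j)=0$. Hence
\begin{equation}\label{Py}
\lambda^\psi(P_{D,\rho})=\lambda^\psi(y_{D,\rho}).
\end{equation}

Put $V_\varphi^\dagger=\T^\dagger\otimes_{\cR,\varphi}\bar\Q_p$. By Hida's control theorem \cite{Hi}, specialisation at $\varphi$ factors through level $s$ and identifies $V_\varphi^\dagger$ with the $f$-component of $\mathrm{Ta}_p(J_s)\otimes\bar\Q_p$, twisted by $\psi^{-1}$. Over a number field $L\supseteq\Q(\mu_{p^s})$ the twist is trivial, so we have a linear Kummer map
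\[
\delta_L:(J_s(L)\otimes\C)\cap J_f\longrightarrow H^1(L,V_\varphi^\dagger).
\]
None of these maps involves a quadratic field.

\begin{proposition}\label{specZ}
Let $(D,r)$ be admissible, let $\rho$ be as in \eqref{rho}, and let $L$ be a number field containing $H_{mp^s}(\mu_{p^s})$. Then $\lambda^\psi(y_{D,\rho})$ lies in $J_s(L)\otimes\C$, and
\[
\res_L\varphi(\fZ_{D,r})=\alpha^{-s}\,\psi(-\rho)\,\delta_L\big(\lambda^\psi(y_{D,\rho})\big).
\]
\end{proposition}

\begin{proof}
By the definition of $\fZ_{D,r}$, the left side is $\alpha^{-s}\delta_L(S)$, where
\[
S=\sum_{c\mid m}\psi(m/c)\sum_{\sigma\in\Gal(H_{cp^s}/K)}\psi(\sigma)^{-1}\lambda(h_{c,s}^\sigma)\in J_s(L)\otimes\C.
\]
By \eqref{Py}, it suffices to prove that $S=\psi(-\rho)\lambda^\psi(P_{D,\rho})$. We do this by listing the conjugates of $h_{c,s}$.

Fix $c\mid m$ and put $e=m/c$. Let $Q$ run over the classes in $\cF_{M,D,\rho}$ for which $Q^\flat$ has content $e$, and write
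\[
Q^\flat=e[A,B,C],\qquad\tau=\tau_{Q^\flat}=p^s\tau_Q,\qquad\fa=\Z\tau+\Z .
\]
Then $\fa$ is an invertible fractional $\cO_c$-ideal of norm $1/A$. By Lemma \ref{forms} and the usual parametrisation of Heegner forms of level $N$ \cite[\S I.1]{GKZ}, the ideals $\fa$ represent each class of $\Pic(\cO_c)$ once, and $\Gamma_Q\simeq\cO_c^\times/\{\pm1\}$. We have
\[
\Nm(x+y\tau)/\Nm(\fa)=Ax^2-Bxy+Cy^2\equiv-\rho xy/e\pmod{p^s}.
\]
So the elements $t=\tau+j$, for $0<j<p^s$ prime to $p$, represent the generators of the $\cO_c$-module $\fa/p^s\fa$ up to $(\Z/p^s\Z)^\times$. Put $\nu=\Nm(t)/\Nm(\fa)=Aj^2-Bj+C$, so that $e\nu\equiv-\rho j\bmod p^s$.

Choose a finite idele $\xi$ of $K$ with $\xi\cO_c=\fa$ and $\xi_p=t$, and let $\sigma$ be the arithmetic Artin symbol of $\xi^{-1}$. By class field theory $\epsilon_{\rm cyc}(\sigma)=\nu$. As $Q$ and $j$ vary, $\sigma$ runs exactly $|\Gamma_Q|$ times through $\Gal(H_{cp^s}/K)\simeq\Pic(\cO_{cp^s})$, because of the exact sequence
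\[
1\to\cO_c^\times/\{\pm1\}\to(\cO_c/p^s\cO_c)^\times/(\Z/p^s\Z)^\times\to\Pic(\cO_{cp^s})\to\Pic(\cO_c)\to1 .
\]

By the main theorem of complex multiplication \cite[Thm.~5.4]{Sh}, $h_{c,s}^\sigma$ is obtained by multiplying the lattice and the level structure of $h_{c,s}$ by $\xi$. We compute the three components.
\begin{itemize}
\item The lattice is $\xi\cO_{cp^s}=\Z t+p^s\fa=\Z t+\Z p^s$.
\item The subgroup of order $N$ is generated by $p^s/N$. Indeed, $(r+\sqrt D)/2\equiv eA\tau\bmod N\Z$ and $N\mid eA$, so the $(\mathfrak N\cap\cO_c)$-torsion of $\C/\fa$ is $\langle1/N\rangle$. The isogeny $\C/\xi\cO_{cp^s}\to\C/\fa$ is $\cO_{cp^s}$-linear and has degree prime to $N$.
\item The point of order $p^s$ is $c\varpi t$. Since $c\varpi\equiv A\tau\bmod\Z$ and $A\tau t=(Aj-B)t-\nu$, it equals $-\nu$ modulo the lattice.
\end{itemize}
Dividing by $p^s$, we find that $h_{c,s}^\sigma=\langle-\nu\rangle[\tau_Q+j/p^s]$. Since $\psi(\sigma)=\psi(\nu)$ and $\langle-\nu\rangle$ acts on $J_f$ by $\psi(\nu)^2$, this gives
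\[
\psi(e)\,\psi(\sigma)^{-1}\lambda(h_{c,s}^\sigma)=\psi(e\nu)\,\lambda(\tau_Q+j/p^s)=\psi(-\rho)\,\psi(j)\,\lambda(\tau_Q+j/p^s).
\]
Divide by $|\Gamma_Q|$ and sum over $j$, $Q$ and $c$ to obtain $S=\psi(-\rho)\lambda^\psi(P_{D,\rho})$.
\end{proof}

\section{The $p$-adic GKZ theorem}

\subsection{Proof of the main result}

We pass from wild points to the whole family as in \cite[Lemma 2.1.7]{Ho}.

\begin{lemma}\label{dense}
If $\mathfrak Y\in\Sel(\Q,\T^\dagger)$ specialises to zero in $H^1(\Q,V_\varphi^\dagger)$ at every wild point $\varphi$, then $\mathfrak Y$ is $\cR$-torsion.
\end{lemma}

\begin{proof}
The Selmer group is contained in the finitely generated $\cR$-module $H$ of classes in $H^1(\Q,\T^\dagger)$ unramified outside $Np$. For $\fp=\ker\varphi$, the ring $\cR_\fp$ is a discrete valuation ring \cite[Lemma 2.1.6]{Ho}. The cohomology sequence for multiplication by a uniformiser shows that $\mathfrak Y\in\fp H_\fp$. Thus every linear form $H\to\cR$ sends $\mathfrak Y$ into infinitely many height one primes of the noetherian domain $\cR$, hence to zero. It follows that $\mathfrak Y$ vanishes in $H\otimes_\cR\cK$.
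\end{proof}

\begin{theorem}\label{bilinear}
Let $\cM$ be a field containing $\cK$ and let $\mu\in\W\otimes_\Lambda\cM$ be an eigensymbol. For any two admissible pairs $(D,r)$ and $(D',r')$,
\[
\cL_{n',r'}\cdot\fZ_{D,r}=\cL_{n,r}\cdot\fZ_{D',r'}\qquad\text{in }\Sel(\Q,\T^\dagger)\otimes_\cR\cM .
\]
\end{theorem}

\begin{proof}
Expand $\mu$ in a basis of $\cM$ over $\cK$. Since the eigenvalues lie in $\cK$, each component is an eigensymbol in $\W\otimes_\Lambda\cK$. The identity is linear in $\mu$, so after clearing denominators we may suppose that $\mu$ is integral. Put
\[
\mathfrak Y=\cL_{n',r'}\fZ_{D,r}-\cL_{n,r}\fZ_{D',r'}\in\Sel(\Q,\T^\dagger).
\]
Let $\varphi$ be a wild point and $L$ a sufficiently large number field. By Propositions \ref{specL} and \ref{specZ},
\[
\res_L\varphi(\mathfrak Y)=\Omega_\varphi\,\alpha^{-s}\,\psi(-\rho\rho')\cdot
\delta_L\,\lambda^\psi\big(c_g(D',\rho')\,y_{D,\rho}-c_g(D,\rho)\,y_{D',\rho'}\big).
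\]
The argument of $\lambda^\psi$ is zero: this follows from Theorem \ref{gkz} if $g$ has root number $-1$, and from $c_g=0$ otherwise. Restriction to $L$ is injective on $H^1(\Q,V_\varphi^\dagger)$, since the coefficients have characteristic zero. So $\varphi(\mathfrak Y)=0$, and Lemma \ref{dense} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a disc about $2k_0$ on which the elements of $\cR$ and the Greenberg--Stevens symbol converge. Let $\cM\subset\cM_{2k_0}$ be the field of meromorphic functions on this disc. Choose an admissible pair $(D',r')$ with $\cL_{n',r'}\neq0$. By Theorem \ref{bilinear}, the class $\Phiet=\cL_{n',r'}^{-1}\cdot\fZ_{D',r'}$ has the required property.
\end{proof}

\subsection{Complements}

The following remarks are not used in the proof.

\begin{remark}\label{hecke}
In the proof of \cite[Prop.~4.9]{LN}, non-fundamental discriminants are reached through the recursion
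\[
A_m\,\fZ_{D,r}=\sum_{d\mid m}\theta(d)\Big(\frac Dd\Big)\fZ_{Dm^2/d^2,\,rm/d},
\]
where $D$ is fundamental and $(m,Np)=1$. The classes \eqref{defZ} satisfy it in $\Sel(\Q,\T^\dagger)\otimes_\cR\cK$, so they agree with the classes used there. Indeed, start from the classical relation $a_m(g)\,y_{D,\rho}=\sum_{d\mid m}\left(\frac Dd\right)y_{Dm^2/d^2,\,\rho m/d}$ of \cite{GKZ}, multiply it by $\psi(-\rho m)$, and apply Proposition \ref{specZ} and Lemma \ref{dense}. The coefficients of a Jacobi eigenform of weight $k+1$ satisfy the same recursion, with $d^{k-1}$ in place of $\theta(d)$. This is consistent with Theorem \ref{main}, and leaves no room for an additional power of the discriminant on one side.
\end{remark}

\begin{remark}\label{nonzero}
The pair $(D_0,r_0)$ can always be chosen so that $\cL_{n_0,r_0}\neq0$. Take a weight $2k>2$ close to $2k_0$ with $k\equiv k_0\bmod p-1$. Let $F$ be the newform of level $N$ and weight $2k$ whose $p$-stabilisation lies in the family; it has root number $-1$. If $(D_0,N)=1$, then $\cL_{n_0,r_0}(2k)$ is a non-zero multiple of the central value of the $L$-function of $F$ twisted by $\left(\frac{D_0}{\cdot}\right)$, by \cite[Thm.~3.1]{LN} and \cite[\S II.4, Cor.~1]{GKZ}. By \cite{BFH}, this value is non-zero for some $D_0<0$ such that all primes dividing $Np$ split in $K_{D_0}$.
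\end{remark}

\end{document}
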